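\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Axisymmetric hypodissipative flows]{Global regularity for axisymmetric hypodissipative Navier--Stokes flows in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible Navier--Stokes equations in $\R^d$, $d\ge4$, with dissipation $(-\Delta)^{\alpha/2}$, $0<\alpha<2$. We prove that smooth, decaying, axisymmetric data of any size generate global smooth solutions for every such $\alpha$ if $d=4,5,6$, and for $\alpha\ge\frac{d-6}{3(d-2)}$ if $d\ge7$. Thus dissipation of order $1/3$ suffices in all dimensions, whereas the energy method needs order $1+d/2$. For the remaining values of $\alpha$, the vorticity stays bounded at bounded distance from the axis, and flows with one-signed vorticity and finite impulse are global. The proofs rest on a new subcritical monotone quantity.
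\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The system
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla\Pi=-\nu\Lambda^\alpha u,\qquad \nabla\cdot u=0,\qquad x\in\R^d,
\end{equation}
with $\Lambda=\sqrt{-\Delta}$, contains the Euler equations ($\nu=0$) and the Navier--Stokes equations ($\nu>0$, $\alpha=2$). It is called hypodissipative when $\nu>0$ and $0<\alpha<2$. It is invariant under
\begin{equation}\label{scaling}
u(x,t)\mapsto\lambda^{\alpha-1}u(\lambda x,\lambda^\alpha t).
\end{equation}
The kinetic energy is critical at $\alpha=1+d/2$, and from that order on all smooth solutions are global (Lions \cite{Lions}). For weaker dissipation one needs some other a priori bound.

The model case is that of three-dimensional axisymmetric flows without swirl. Their vorticity is a scalar $\omega$, and $\omega/r$ obeys a maximum principle, $r$ being the distance to the axis. Global regularity follows, with or without viscosity (Ladyzhenskaya \cite{Lad}, Ukhovskii \& Yudovich \cite{UY}).

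In dimension $d\ge4$ the transported quantity is $\omega/r^{d-2}$, and this argument breaks down twice. First, a smooth vorticity typically vanishes only linearly on the axis, so $\omega/r^{d-2}$ is unbounded. Second, dissipation does not respect the maximum principle for this quantity. It moves vorticity towards the axis, and the flow can then carry it outwards and amplify it by a large factor. Hence the known results for the Euler equations do not transfer to $\nu>0$.

\subsection{Considered problem}
Let $d\ge4$ and $0<\alpha<2$. Rescaling $u$ and $t$, we take $\nu=1$. Write $x=(x',z)\in\R^{d-1}\times\R$, $r=|x'|$ and $e_r=x'/r$. We study solutions of \eqref{NS} that are \emph{axisymmetric}, that is, equivariant under the rotations of $x'$. Since $d\ge4$, such a field has no swirl:
\[
u=u_r(r,z)e_r+u_z(r,z)e_z .
\]
Its vorticity and its relative vorticity are
\[
\omega=\partial_ru_z-\partial_zu_r,\qquad \Omega=\omega/r^{d-2}.
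\]
We ask whether large smooth solutions of this form are global.

\subsection{Outline of results}
The answer is yes whenever
\begin{equation}\label{range}
\alpha\ge\frac{d-6}{3(d-2)},
\end{equation}
see Theorem \ref{th:global}. This is no restriction for $d\le6$, and the right side is less than $1/3$ for every $d$. As far as we know, no large-data regularity theorem was available for this class for any $d\ge4$ and $\alpha<2$.

The main observation is that, for $\alpha<2$, the dissipation acts on $\Omega$ with a damping term of Hardy type. Because of it,
\begin{equation}\label{window1}
\|\Omega(t)\|_{L^p}\ \text{ is nonincreasing for }\ 1\le p\le1+\frac{2-\alpha}{d-3}.
\end{equation}
On the other hand, $\|\Omega\|_{L^p}$ is subcritical for \eqref{scaling} when
\begin{equation}\label{window2}
p>1+\frac{2-\alpha}{d-2+\alpha}.
\end{equation}
The two ranges overlap for all $d\ge4$ and $0<\alpha<2$. Together with a pointwise lower bound for $\Lambda^\alpha$, this yields $|\omega|\le K(1+r)^{d-2}$ uniformly in time, see Theorem \ref{th:local}. The only remaining way to blow up is escape to $r=\infty$. We exclude it under \eqref{range}, and for every $\alpha$ if the vorticity has one sign (Proposition \ref{pr:sign}).

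Two cases are not covered. For $d\ge7$, sign-changing vorticity and $\alpha$ below \eqref{range}, we do not decide whether the escape occurs. We also do not treat $\alpha=2$, where the overlap of \eqref{window1} and \eqref{window2} disappears.

\subsection{Plan of the paper}
Section \ref{s:prior} describes earlier work and Section \ref{s:results} contains the statements. Section \ref{s:prelim} gathers elliptic estimates, the local theory and the proof of \eqref{window1}. Theorem \ref{th:local}, Theorem \ref{th:global} and Proposition \ref{pr:sign} are proved in Sections \ref{s:local}, \ref{s:global} and \ref{s:sign}. The appendices contain the linear inequalities used along the way.

\subsection{Notation}
Throughout, $k=d-2$. We write $r(y)=|y'|$ when the point has to be specified, and $u'=(u_1,\dots,u_{d-1})=u_re_r$. Unless indicated, constants $c,C>0$ depend only on $d$, $\alpha$ and the exponent $p$. We set $P_t=e^{-t\Lambda^\alpha}$ and recall that
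\begin{equation}\label{kernel}
\Lambda^\alpha f(x)=c_{d,\alpha}\,\mathrm{P.V.}\int_{\R^d}\frac{f(x)-f(y)}{|x-y|^{d+\alpha}}\,dy,\qquad c_{d,\alpha}>0.
\end{equation}

It is convenient to work with the Cartesian field
\[
\xi=(\partial_iu_d-\partial_du_i)_{1\le i\le d-1}=\omega e_r .
\]
It vanishes on the axis, and $\partial_iu_j-\partial_ju_i=0$ for $i,j<d$. Therefore
\begin{equation}\label{elliptic}
-\Delta u'=\partial_z\xi,\qquad \Delta u_z=\nabla_{x'}\cdot\xi .
\end{equation}
In the curl of \eqref{NS} the stretching term is $(\partial_ru_r+\partial_zu_z)\xi$, which equals $-k\frac{u_r}r\xi$ by incompressibility. Thus
\begin{equation}\label{vort}
\partial_t\xi+u\cdot\nabla\xi+\Lambda^\alpha\xi=k\,\frac{u_r}{r}\,\xi .
\end{equation}
Note that $|u_r|/r\le\|\nabla u\|_{L^\infty}$.

\subsection{Functional spaces}
Lebesgue and Sobolev norms are taken on $\R^d$, and $H^\infty=\bigcap_mH^m$. Let $\cH$ be the closed subspace of $L^2(\R^d;\R^{d-1})$ formed by the fields $\zeta=f(r,z)e_r$. On $\cH$ we define
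\[
\cN_p(\zeta)=\|r^{-k}\zeta\|_{L^p},\qquad \cI(\zeta)=\|r\zeta\|_{L^1},
\]
with values in $[0,\infty]$. Both satisfy Minkowski's inequality, and both are lower semicontinuous on $\cH$ by Fatou's lemma.

\section{Prior results for axisymmetric flows}\label{s:prior}

Without symmetry, the range of Lions has been extended by logarithmic factors, starting with Tao \cite{Tao}. In the opposite direction, C\'ordoba, Mart\'inez-Zoroa \& Zheng \cite{CMZ} proved blow-up for the forced system in $\R^3$ with small $\alpha$. For the recent blow-up results with $\alpha=2$ and a smooth force, see Lei \& Ren \cite{LR} and the references there.

For swirl-free flows with $d=3$ and $\alpha=2$, the equation for $\omega/r$ contains the Laplacian of $\R^5$, see for instance \cite{KNSS}. All $L^p$ norms of $\omega/r$ decrease. The $L^1$ norm is critical, and it is the basis of the theory of Gallay \& \v Sver\'ak \cite{GS}.

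In higher dimensions, the work known to us concerns $\nu=0$. Drivas \& Elgindi \cite{DE} asked whether smooth swirl-free Euler flows can blow up when $d$ is large. Miller \& Tsai \cite{MT} pointed out that $\Omega$ can be unbounded for Schwartz data. For bounded $\Omega_0$ with suitable decay, global regularity was proved by Choi, Jeong \& Lim \cite{CJL} for $d=4$, by Lim \cite{Lim} for one-signed vorticity in any dimension, and by Lim \& Jeong \cite{LJ} for $d\le6$. The last paper bounds the radial velocity in terms of the vorticity and the energy, and it names the high-dimensional axisymmetric Navier--Stokes equations as a further problem. Our estimate \eqref{velocity} is a version of that bound with the dissipation rate in place of the energy.

The boundedness of $\Omega_0$ was removed by Shao, Wei \& Zhang \cite{SWZ} for $d\le6$, and by Miller \cite{Mil} for $d=4$. They use the conservation of the Lorentz norms $L^{d/(d-2),\infty}$ and $L^{2,1}$ of $\Omega$, respectively. Shao, Wei \& Zhang also use a weighted supremum norm that reduces to that of $\Omega$ away from the axis, and our weight in Section \ref{s:local} shares this feature. All these arguments rely on the exact transport of $\Omega$, which fails for $\nu>0$.

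The fastest stretching mechanism is the eroding dipole of Childress \cite{Ch} and Childress, Gilbert \& Valiant \cite{CGV}. It was recently constructed for $d=3$, $\nu=0$ by del Pino, Juneman, Musso \& Wei \cite{dP}.

Finally, we use pointwise lower bounds for $\Lambda^\alpha$ at a maximum, a technique of C\'ordoba \& C\'ordoba \cite{CC} and Constantin \& Vicol \cite{CV}. Burczak \& Granero-Belinch\'on \cite{BG} combined such bounds with an $L^p$ estimate, $p>1$, produced by a damping term, to treat a supercritical Keller--Segel equation. Lemma \ref{l:weighted} is a weighted, vector-valued form of their lower bound in terms of an $L^p$ norm.

\section{Statement of results}\label{s:results}

We make the following assumption on the data.

\medskip
\noindent\textbf{(H)} \emph{The field $u_0\in H^s(\R^d)$, $s>1+d/2$, is nonzero, divergence free and axisymmetric, and}
\begin{equation}\label{prange}
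A:=\|\Omega_0\|_{L^p}<\infty\quad\text{for some }p\text{ with}\quad\frac{d}{d-2+\alpha}<p\le\frac{d-\alpha}{d-2}.
\end{equation}

The interval in \eqref{prange} is nonempty, since
\[
(d-\alpha)(d-2+\alpha)-d(d-2)=\alpha(2-\alpha)>0 .
\]
It lies in both ranges \eqref{window1} and \eqref{window2}. For such $p$ we have
\begin{equation}\label{sigma}
\sigma:=\frac dp-k\in(0,\alpha).
\end{equation}
Condition \eqref{prange} holds whenever $|\omega_0|\le Cr(1+|x|)^{-3}$, because $p>1$ and $(d-3)p<d-1$. In particular, it holds for all Schwartz data.

Let $u$ be the maximal solution given by Lemma \ref{l:lwp}, defined on $[0,T_{max})$. The first theorem needs no lower bound on $\alpha$.

\begin{theorem}\label{th:local}
Let $d\ge4$, $0<\alpha<2$, and assume {\rm(H)}. There are $c,C>0$, depending only on $d,\alpha,p$, such that with
\[
\rho=c\min\Big\{A^{-1/(\alpha-\sigma)},\ \|\omega_0\|_{L^\infty}^{-1/\alpha}\Big\}
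\]
we have
\[
|\omega(x,t)|\le C\rho^{-\alpha}\Big(1+\frac r\rho\Big)^{d-2}\qquad\text{for all }x\in\R^d,\ 0\le t<T_{max}.
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{th:global}
Let $d\ge4$, $0<\alpha<2$ and $\alpha\ge\frac{d-6}{3(d-2)}$, and assume {\rm(H)}. Then \eqref{NS} has a unique global solution $u\in C([0,\infty);H^s)$. It is smooth for $t>0$, and
\[
\sup_{t\ge0}\|\omega(t)\|_{L^\infty}\le C\big(d,\alpha,p,A,\|\omega_0\|_{L^\infty},\|u_0\|_{L^2}\big).
\]
\end{theorem}

\begin{corollary}
Every divergence-free axisymmetric Schwartz field generates a global smooth solution of \eqref{NS} if $d\in\{4,5,6\}$ and $0<\alpha<2$, or if $d\ge4$ and $1/3\le\alpha<2$.
\end{corollary}

For one-signed vorticity, \eqref{range} can be dropped.

\begin{proposition}\label{pr:sign}
Let $d\ge4$, $0<\alpha<2$, and assume {\rm(H)}. If $\omega_0\ge0$ and $r\omega_0\in L^1(\R^d)$, then $T_{max}=\infty$.
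\end{proposition}

\begin{remark}
Dissipation really does destroy the boundedness of $\Omega$. Let $\omega_0\ge0$ be nonzero, smooth and compactly supported away from the axis. By \eqref{vort}, \eqref{lift} and \eqref{kernel}, the function $\omega/r$ has positive time derivative on the axis at $t=0$. So for small $t>0$ we have $\omega\ge c(t)r$ near the origin, with $c(t)>0$. Hence $\Omega(t)\notin L^q$ for all $q\ge\frac{d-1}{d-3}$.
\end{remark}

\begin{remark}
The threshold \eqref{range} has a heuristic explanation. An eroding dipole at radius $R$ has vorticity $R^k$, and conservation of energy makes its width $R^{-3k/4}$. It is stretched at rate $R^{k/4-1}$ and dissipated at rate $R^{3k\alpha/4}$. These rates agree when $\alpha=\frac{d-6}{3(d-2)}$. This suggests that \eqref{range} is sharp, but we do not prove it.
\end{remark}

\section{Preliminary results}\label{s:prelim}

\subsection{Elliptic estimates}
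By \eqref{elliptic}, $u'=\mathcal K*\xi$, where $\mathcal K$ is the $z$-derivative of the Newtonian kernel. It satisfies
\begin{equation}\label{BS}
|\mathcal K(x)|\le C|x|^{1-d},\qquad|\nabla\mathcal K(x)|\le C|x|^{-d}.
\end{equation}
The convolution converges absolutely for $\xi\in L^2\cap L^\infty$.

\begin{lemma}\label{l:elliptic}
Let $u\in H^s$, $s>1+d/2$, be divergence free and axisymmetric, with $\|\Omega\|_{L^p}\le A$ and $p$ as in \eqref{prange}. If $\ell>0$, $r(x)\le2\ell$ and $\beta\in\{0,\alpha\}$, then
\begin{align}
\int_{B(x,\ell)}|\omega(y)|\,dy&\le CA\,\ell^{d-\sigma},\label{near}\\
\int_{|x-y|\ge\ell}\frac{|\omega(y)|}{|x-y|^{d+\beta}}\,dy&\le CA\,\ell^{-\sigma-\beta}.\label{far}
\end{align}
Moreover, at every point $x$ with $r=r(x)>0$,
\begin{equation}\label{stretch}
\frac{|u_r(x)|}{r}\le C\Big(\sup_{r(y)\le2r}|\omega(y)|+A\,r^{-\sigma}\Big).
\end{equation}
\end{lemma}

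\begin{proof}
On $B(x,\ell)$ we have $|\omega|\le(3\ell)^k|\Omega|$, so \eqref{near} follows from H\"older's inequality. Outside this ball, $r(y)\le3|x-y|$, and the integrand in \eqref{far} is at most $3^k|\Omega(y)||x-y|^{-2-\beta}$. Since $d/p'-2=-\sigma<0$, H\"older's inequality gives \eqref{far}.

Let $\bar x=(0,z)$ be the projection of $x$ on the axis. As $u'(\bar x)=0$,
\[
|u_r(x)|\le\int|\mathcal K(x-y)-\mathcal K(\bar x-y)|\,|\omega(y)|\,dy .
\]
By \eqref{BS}, the ball $B(\bar x,2r)$ contributes at most $Cr\sup_{r(y)\le2r}|\omega|$. Outside it the difference of kernels is at most $Cr|\bar x-y|^{-d}$. We conclude by \eqref{far} at the point $\bar x$, with $\ell=2r$ and $\beta=0$.
\end{proof}

\subsection{Local existence}
We use the following standard facts.

\begin{lemma}\label{l:lwp}
Let $u_0\in H^s$, $s>1+d/2$, be divergence free and axisymmetric. Then \eqref{NS} has a unique maximal solution $u\in C([0,T_{max});H^s)$. It is axisymmetric, it is smooth in $t>0$ with values in every $H^m$, and
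\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\Lambda^{\alpha/2}u(\tau)\|_{L^2}^2\,d\tau=\|u_0\|_{L^2}^2 .
\end{equation}
If $T_{max}<\infty$, then $\int_0^{T_{max}}\|\omega(t)\|_{L^\infty}\,dt=\infty$.
\end{lemma}

Existence, uniqueness and the continuation criterion are due to Kato \cite{Kato}, Beale, Kato \& Majda \cite{BKM} and Kato \& Ponce \cite{KP} in the classical cases. Their proofs apply here, because the dissipation has a good sign in the basic inequality
\[
\frac d{dt}\|u\|_{H^m}^2+2\|\Lambda^{\alpha/2}u\|_{H^m}^2\le C_m\|\nabla u\|_{L^\infty}\|u\|_{H^m}^2,\qquad m\ge s.
\]
This inequality also shows that $T_{max}$ does not depend on $s$, and that $u(t)\in H^{s+\alpha/2}$ for almost every $t$. Restarting from such times gives smoothness. The symmetry is preserved by uniqueness.

In particular, $\xi$ is continuous in time with values in the continuous functions that vanish at infinity. So the suprema considered below are attained and are continuous in $t$.

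\subsection{Monotone quantities}

\begin{lemma}\label{l:monotone}
Let $u$ be the solution of Lemma \ref{l:lwp} and let $0\le t<T_{max}$.
\begin{enumerate}
\item If $1\le p\le\frac{d-1-\alpha}{d-3}$, then $\|\Omega(t)\|_{L^p}\le\|\Omega_0\|_{L^p}$.
\item If $\omega_0\ge0$ and $r\omega_0\in L^1$, then $\omega(t)\ge0$ and $\|r\omega(t)\|_{L^1}=\|r\omega_0\|_{L^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part (1).} Transport with stretching preserves $\cN_p$, and by Lemma \ref{l:semigroup} the semigroup $P_t$ does not increase it. We combine these facts by approximating $\Lambda^\alpha$ with bounded operators.

Fix $T<T_{max}$ and let $L=\sup_{[0,T]}\|\nabla u\|_{L^\infty}$. For $0\le\tau\le t\le T$, let $Y$ be the position at time $\tau$ of the particle that is at $x$ at time $t$. The solution operator of $\partial_t\zeta+u\cdot\nabla\zeta=k\frac{u_r}r\zeta$ is
\[
S(t,\tau)\zeta(x)=\Big(\frac{r(x)}{r(Y)}\Big)^k\zeta(Y).
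\]
The map $x\mapsto Y$ preserves volume and commutes with rotations. Moreover, $e_r(Y)=e_r(x)$ and $r(x)/r(Y)\le e^{L(t-\tau)}$. Hence $S(t,\tau)$ maps $\cH$ into itself with norm at most $e^{kL(t-\tau)}$, and
\[
\cN_p(S(t,\tau)\zeta)=\cN_p(\zeta).
\]

For $\eps>0$, replace $\Lambda^\alpha$ in \eqref{vort} by $\eps^{-1}(1-P_\eps)$, keeping $u$ fixed. The resulting linear problem is
\begin{equation}\label{mild}
\xi_\eps(t)=e^{-t/\eps}S(t,0)\xi_0+\frac1\eps\int_0^te^{-(t-\tau)/\eps}S(t,\tau)P_\eps\xi_\eps(\tau)\,d\tau .
\end{equation}
The Picard iterates of this Volterra equation, started from $0$, converge in $C([0,T];\cH)$. Since
\[
e^{-t/\eps}+\frac1\eps\int_0^te^{-(t-\tau)/\eps}\,d\tau=1,
\]
induction shows that each iterate satisfies $\cN_p\le\cN_p(\xi_0)$ at all times. By lower semicontinuity, so does $\xi_\eps$.

The true vorticity $\xi$ satisfies \eqref{mild} with the additional term
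\[
\int_0^te^{-(t-\tau)/\eps}S(t,\tau)R_\eps(\tau)\,d\tau,\qquad R_\eps=\eps^{-1}(1-P_\eps)\xi-\Lambda^\alpha\xi .
\]
Thus $y(t)=e^{t/\eps-kLt}\|\xi(t)-\xi_\eps(t)\|_{L^2}$ obeys
\[
y(t)\le\frac1\eps\int_0^ty(\tau)\,d\tau+\int_0^te^{\tau/\eps}\|R_\eps(\tau)\|_{L^2}\,d\tau .
\]
Gronwall's lemma gives
\[
\|\xi(t)-\xi_\eps(t)\|_{L^2}\le e^{kLt}\int_0^t\|R_\eps(\tau)\|_{L^2}\,d\tau .
\]
The right side tends to zero by dominated convergence, because $\xi\in C([0,T];H^2)$ and $0\le\eps^{-1}(1-e^{-\eps|\eta|^\alpha})\le|\eta|^\alpha$. Using lower semicontinuity again, we get $\cN_p(\xi(t))\le\cN_p(\xi_0)$.

\textbf{Part (2).} Both $S(t,\tau)$ and $P_\eps$ preserve the closed cone $\{fe_r:f\ge0\}$. Also $\cI(S(t,\tau)\zeta)\le e^{(k+1)L(t-\tau)}\cI(\zeta)$ and $\cI(P_\eps\zeta)\le\cI(\zeta)$. The same iteration therefore gives $\omega(t)\ge0$ and $\cI(\xi(t))\le e^{(k+1)Lt}\cI(\xi_0)$.

Let $\chi_R(x)=\chi(|x|/R)$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. Testing \eqref{vort} with $x'\chi_R$, we find
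\[
\frac d{dt}\int r\omega\chi_R=(k+1)\int u_r\omega\chi_R+\int r\omega\,u\cdot\nabla\chi_R-\int\xi\cdot\Lambda^\alpha(x'\chi_R).
\]
We integrate in time and let $R\to\infty$. The last term vanishes in the limit, since $|\Lambda^\alpha(x'\chi_R)|\le CR^{-\alpha}r$ by \eqref{lift}. The middle term vanishes because $u,\omega\in L^2$. The first integral on the right tends to
\[
\int u'\cdot\xi=\int\partial_z(-\Delta)^{-1}\xi\cdot\xi=0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:local}}\label{s:local}

By Lemma \ref{l:monotone}, $\|\Omega(t)\|_{L^p}\le A$ for all $t<T_{max}$. We show that $|\omega|$ can never touch a suitable stationary barrier.

\subsection{The barrier}
Fix a smooth nondecreasing function $\phi$ with $\phi=1$ on $[0,1]$ and $\phi(\lambda)=\lambda^k$ for $\lambda\ge2$. For $\rho>0$ let
\begin{equation}\label{weight}
w(x)=\phi(r/\rho).
\end{equation}
Let $\mu\in(0,1)$ and $c_0>0$ be the constants of Lemma \ref{l:weighted}. Let $\kappa>0$ be a constant to be chosen, depending only on $d,\alpha,p$, and put $W=\kappa\rho^{-\alpha}$.

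We take $\rho$ as in the theorem, with $c$ so small that $c^{\alpha-\sigma}\le\mu\kappa$ and $c^\alpha<\kappa$. This is possible because $\sigma<\alpha$. Then
\begin{equation}\label{choice}
A\rho^{-\sigma}\le\mu W,\qquad\|\omega_0\|_{L^\infty}<W .
\end{equation}
It suffices to prove that $|\xi|<Ww$ for all $t<T_{max}$.

This holds at $t=0$. If it fails later, there are a first time $t_0>0$ and a point $x$ such that $|\xi(\cdot,t_0)|\le Ww$, with equality at $x$. Then $r=r(x)>0$. At $(x,t_0)$ the function $F=|\xi|^2/w^2$ satisfies $\nabla F=0$ and $\partial_tF\ge0$. By \eqref{vort}, at this point
\begin{equation}\label{touch}
0\le\frac{w^2}2(\partial_t+u\cdot\nabla)F=b\Big(\frac r\rho\Big)\frac{u_r}r|\xi|^2-\xi\cdot\Lambda^\alpha\xi ,
\end{equation}
where $b(\lambda)=k-\lambda\phi'(\lambda)/\phi(\lambda)$. The function $b$ is bounded, and it vanishes for $\lambda\ge2$.

\subsection{Control of the stretching by the dissipation}
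By \eqref{choice} and Lemma \ref{l:weighted},
\begin{equation}\label{damp}
\xi\cdot\Lambda^\alpha\xi\ge c_0\,r^{-\alpha}|\xi|^2>0\qquad\text{at }(x,t_0).
\end{equation}
If $r\ge2\rho$, this already contradicts \eqref{touch}.

If $r<2\rho$, then $|\omega(y)|\le4^kW$ whenever $r(y)\le2r$. From \eqref{stretch} and \eqref{choice} we get
\[
r^\alpha\,\Big|b\Big(\frac r\rho\Big)\frac{u_r}r\Big|\le C\big(W\rho^\alpha+A\rho^{\alpha-\sigma}\big)\le C_*\kappa ,
\]
where $C_*$ does not depend on $\kappa$. We now fix $\kappa=c_0/(2C_*)$. By \eqref{damp}, the right side of \eqref{touch} is negative, which is again a contradiction.

Hence $|\omega|<\kappa\rho^{-\alpha}\phi(r/\rho)$ for all $t<T_{max}$. \qed

\section{Proof of Theorem \ref{th:global}}\label{s:global}

By Theorem \ref{th:local} there is $K\ge1$, depending only on $d,\alpha,p,A$ and $\|\omega_0\|_{L^\infty}$, such that $|\omega|\le K(1+r)^k$ for $t<T_{max}$. Consequently, if $|\omega(x,t)|=W\ge2^kK$, then
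\begin{equation}\label{farout}
r(x)\ge1\qquad\text{and}\qquad W\le2^kK\,r(x)^k .
\end{equation}
In words, large vorticity lies far from the axis. Let $D(t)=\|\Lambda^{\alpha/2}u(t)\|_{L^2}$.

\subsection{The growth rate at a maximum}
Let $t>0$, and let $x$ be a point where $|\xi(x,t)|=W:=\|\xi(t)\|_{L^\infty}\ge2^kK$. We claim that
\begin{equation}\label{growth}
\partial_t|\xi|(x,t)\le C_K\,D(t)^2\,W ,
\end{equation}
where $C_K>0$ depends only on $d,\alpha,K$.

Let $r=r(x)$. Lemma \ref{l:max} provides a length $\eps$ with $W^2r^k\eps^{4-\alpha}=C_1D^2$. Since $\nabla|\xi|=0$ at $x$, that lemma and \eqref{vort} give
\[
\frac{\partial_t|\xi|}{W}\le C\,\frac{W\eps}r-c\,\eps^{-\alpha}.
\]
If the right side is nonpositive, \eqref{growth} holds. Otherwise $\eps^{1+\alpha}\ge c\,r/W$, and we write
\[
\frac{W\eps}r=\frac{C_1D^2}{Q},\qquad Q=Wr^{k+1}\eps^{3-\alpha}.
\]
Using first the lower bound on $\eps$ and then \eqref{farout}, we obtain
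\[
Q^{1+\alpha}\ge c\,W^{2\alpha-2}\,r^{k+4+k\alpha}\ge c_K\,W^{3\alpha-1+4/k}.
\]
The last exponent equals $3\alpha-\frac{d-6}{d-2}$, which is nonnegative by \eqref{range}. As $W\ge1$, we get $Q^{1+\alpha}\ge c_K$, and \eqref{growth} follows.

\subsection{Conclusion}
Define
\[
B(t)=\big(2^kK+\|\omega_0\|_{L^\infty}\big)\exp\Big(2C_K\int_0^tD(\tau)^2\,d\tau\Big).
\]
Then $\|\xi_0\|_{L^\infty}<B(0)$. Suppose that $t_0$ is the first time with $\|\xi(t_0)\|_{L^\infty}=B(t_0)$. At a maximum point we would have
\[
\partial_t|\xi|\ge B'(t_0)=2C_KD(t_0)^2B(t_0).
\]
Since $\xi(t_0)\ne0$, we have $D(t_0)>0$, and this contradicts \eqref{growth}. Hence, by \eqref{energy},
\[
\|\omega(t)\|_{L^\infty}<B(t)\le\big(2^kK+\|\omega_0\|_{L^\infty}\big)\exp\big(C_K\|u_0\|_{L^2}^2\big)
\]
for all $t<T_{max}$. Lemma \ref{l:lwp} gives $T_{max}=\infty$. \qed

\section{Proof of Proposition \ref{pr:sign}}\label{s:sign}

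By Lemma \ref{l:monotone}, $I=\|r\omega(t)\|_{L^1}$ is constant. Take $K$ as in Section \ref{s:global}, whose choice did not use \eqref{range}. Let $x$ be a point with $|\xi(x,t)|=W=\|\xi(t)\|_{L^\infty}\ge2^kK$, so that \eqref{farout} holds with $r=r(x)$.

Split $\omega=\omega_1+\omega_2$, where $\omega_1$ is the restriction of $\omega$ to $\{r(y)\ge r/2\}$. Then $\|\omega_1\|_{L^1}\le2I/r$. The function $|y|^{1-d}$ is a constant multiple of the integral of the heat kernel against $\tau^{-1/2}d\tau$. So Lemma \ref{l:heat} gives
\[
\int\frac{\omega_1(y)\,dy}{|x-y|^{d-1}}\le C\int_0^\infty\min\Big\{W,\frac{I}{r^{k+1}\tau}\Big\}\frac{d\tau}{\sqrt\tau}\le C\Big(\frac{WI}{r^{k+1}}\Big)^{1/2}\le C(KI)^{1/2}.
\]
Where $\omega_2\ne0$ we have $|x-y|\ge r/2$ and $\omega_2\le r^k|\Omega|$. By H\"older's inequality,
\[
\int\frac{\omega_2(y)\,dy}{|x-y|^{d-1}}\le CA\,r^{1-\sigma}.
\]
Since $r\ge1$, \eqref{BS} yields $k|u_r(x)|/r\le C_2:=C((KI)^{1/2}+A)$.

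At $x$ we have $\xi\cdot\Lambda^\alpha\xi\ge0$ by \eqref{kernel}, and hence $\partial_t|\xi|\le C_2W$. The comparison argument of Section \ref{s:global} now gives
\[
\|\omega(t)\|_{L^\infty}\le\big(2^kK+\|\omega_0\|_{L^\infty}\big)e^{2C_2t}.
\]
By Lemma \ref{l:lwp}, $T_{max}=\infty$. \qed

\appendix

\section{Pointwise lower bounds for the dissipation}

The first lemma concerns a maximum of $|\xi|/w$. Near the axis, the gain comes from the rotation of the direction $e_r$. Away from the axis, it comes from the $L^p$ bound, which forces the maximum to be narrow.

\begin{lemma}\label{l:weighted}
Let $p$ satisfy \eqref{prange}. There are $\mu\in(0,1)$ and $c_0>0$, depending only on $d,\alpha,p$, with the following property. Let $u\in H^\infty$ be divergence free and axisymmetric, with $\|\Omega\|_{L^p}\le A$. Let $w$ be given by \eqref{weight}, and let $W>0$ satisfy $A\rho^{-\sigma}\le\mu W$. If $|\xi|\le Ww$ on $\R^d$, with equality at $x$, then
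\[
\xi(x)\cdot\Lambda^\alpha\xi(x)\ge c_0\,r(x)^{-\alpha}|\xi(x)|^2 .
\]
\end{lemma}

\begin{proof}
Put $r=r(x)>0$, $M=Ww(x)$ and $e=\xi(x)/M=\pm e_r(x)$. By \eqref{kernel}, we have to show that
\[
J:=\mathrm{P.V.}\int\frac{M-e\cdot\xi(y)}{|x-y|^{d+\alpha}}\,dy\ge cMr^{-\alpha}.
\]
Let $\ell=(\rho+r)/2$, and split $J=J_{in}+J_{out}$ according to whether $y\in B(x,\ell)$. Since $\ell\ge\rho/2$ and $w\ge1$, we have $A\ell^{-\sigma}\le4\mu M$. Since $r\le2\ell$, \eqref{near} and \eqref{far} give
\begin{equation}\label{small}
\int_{B(x,\ell)}|\omega|\,dy\le C\mu M\ell^d,\qquad J_{out}\ge-C\mu M\ell^{-\alpha}.
\end{equation}

\textbf{Case $r\le\rho/3$.} Here $\ell\ge r$, and $r(y)\le\rho$ on $B(x,\ell)$. So $w=1$ on this ball, $M=W$, and
\[
M-e\cdot\xi(y)\ge M\big(1-|e\cdot e_r(y)|\big)\ge0 .
\]
Restricting the integral to $B(x,r)$ and rescaling, we obtain $J_{in}\ge c_1Mr^{-\alpha}$, where
\[
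c_1=\int_{B(e_1,1)}\frac{1-|e_1\cdot e_r(y)|}{|e_1-y|^{d+\alpha}}\,dy\in(0,\infty)
\]
and $e_1$ is the first coordinate vector. Thus $J\ge(c_1-C\mu)Mr^{-\alpha}$, which suffices if $\mu$ is small.

\textbf{Case $r>\rho/3$.} Here $\ell\le2r$. On $B(x,\ell)$ we have $\ell\le\rho+r(y)\le3\ell$. The weight $w$ is comparable to $(1+r(y)/\rho)^k$, and $|\nabla^2w|\le C\rho^{-2}(1+r(y)/\rho)^{k-2}$. Therefore
\[
w\ge c\,w(x)\quad\text{and}\quad|\nabla^2w|\le C\ell^{-2}w(x)\qquad\text{on }B(x,\ell).
\]
Write
\[
M-e\cdot\xi(y)=W\big(w(x)-w(y)\big)+\big(Ww(y)-e\cdot\xi(y)\big).
\]
By Taylor's formula, the first term contributes at least $-CM\ell^{-\alpha}$ to $J_{in}$. The second term is nonnegative. For any $\delta\in(0,1)$, its contribution is therefore at least
\[
(\delta\ell)^{-d-\alpha}\int_{B(x,\delta\ell)}\big(Ww-|\omega|\big)\,dy\ge\big(c\delta^{-\alpha}-C\mu\delta^{-d-\alpha}\big)M\ell^{-\alpha},
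\]
where we used \eqref{small}. Altogether,
\[
J\ge\big(c\delta^{-\alpha}-C-C\mu\delta^{-d-\alpha}\big)M\ell^{-\alpha}.
\]
Choosing first $\delta$ and then $\mu$ small, we get $J\ge M\ell^{-\alpha}\ge\frac14Mr^{-\alpha}$.
\end{proof}

The second lemma concerns a maximum of $|\xi|$ itself.

\begin{lemma}\label{l:max}
There is $C_1=C_1(d,\alpha)>0$ with the following property. Let $u\in H^\infty$ be nonzero, divergence free and axisymmetric. Let $D=\|\Lambda^{\alpha/2}u\|_{L^2}$, and suppose that $|\xi(x)|=W=\|\xi\|_{L^\infty}$. Put $r=r(x)$ and define $\eps>0$ by $W^2r^k\eps^{4-\alpha}=C_1D^2$. Then
\begin{align}
\xi(x)\cdot\Lambda^\alpha\xi(x)&\ge c\,W^2\eps^{-\alpha},\label{lower}\\
|u(x)|&\le C\,W\eps.\label{velocity}
\end{align}
\end{lemma}

\begin{proof}
The functions $|e^{\tau\Delta}\xi|$ and $|\Delta e^{\tau\Delta}u|$ are invariant under rotations of $x'$. By Plancherel's theorem,
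\[
\|e^{\tau\Delta}\xi\|_{L^2}\le C\tau^{-1/2+\alpha/4}D,\qquad\|\Delta e^{\tau\Delta}u\|_{L^2}\le C\tau^{-1+\alpha/4}D .
\]
Writing $e^{\tau\Delta}=e^{\tau\Delta/2}e^{\tau\Delta/2}$ and applying Lemma \ref{l:heat}, we get
\begin{equation}\label{heatpt}
|e^{\tau\Delta}\xi(x)|\le C_0\,r^{-k/2}\tau^{-1+\alpha/4}D,\qquad
|\Delta e^{\tau\Delta}u(x)|\le C\,r^{-k/2}\tau^{-3/2+\alpha/4}D .
\end{equation}
We take $C_1=4C_0^2$. Then $|e^{\eps^2\Delta}\xi(x)|\le W/2$.

Let $e=\xi(x)/W$, so that $W-e\cdot\xi\ge0$ everywhere. The heat kernel at time $\eps^2$ is at most $C\eps^\alpha|y|^{-d-\alpha}$. Hence \eqref{kernel} gives
\[
e\cdot\Lambda^\alpha\xi(x)\ge c\,\eps^{-\alpha}\big(W-e\cdot e^{\eps^2\Delta}\xi(x)\big)\ge\frac c2\,W\eps^{-\alpha},
\]
which is \eqref{lower}.

For \eqref{velocity}, we use $u=-\int_0^\infty\Delta e^{\tau\Delta}u\,d\tau$. By \eqref{elliptic}, $|\Delta e^{\tau\Delta}u|\le CW\tau^{-1/2}$. We use this bound for $\tau\le\eps^2$, and \eqref{heatpt} for $\tau\ge\eps^2$. Since $\alpha<2$, the result is
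\[
|u(x)|\le CW\eps+C\,r^{-k/2}\eps^{-1+\alpha/2}D\le CW\eps .\qedhere
\]
\end{proof}

\section{Semigroup inequalities under axial symmetry}

Every $\zeta\in\cH$ has the form $\zeta=x'g(r,z)$. We regard $g$ as a function of $X=(X',z)\in\R^{d+1}\times\R$, with $r=|X'|$. Then $\|\zeta\|_{L^2(\R^d)}$ is a fixed multiple of $\|g\|_{L^2(\R^{d+2})}$.

We need Bochner's relation \cite[Chapter IV, Theorem 3.10]{SW}, applied in the variable $x'$. It says that the Fourier transform of $x'g$ in $\R^d$ is a fixed multiple of $\eta'\,\widehat g(|\eta'|,\eta_d)$, where $\widehat g$ is the Fourier transform of $g$ in $\R^{d+2}$. Thus, with tildes denoting operators on $\R^{d+2}$,
\begin{equation}\label{lift}
P_t(x'g)=x'\,\widetilde P_tg,\qquad\Lambda^\alpha(x'g)=x'\,\widetilde\Lambda^\alpha g .
\end{equation}

\begin{lemma}\label{l:semigroup}
The operator $P_t$ preserves $\cH$ and the cone $\{fe_r:f\ge0\}$. For $\zeta\in\cH$ we have $\cI(P_t\zeta)\le\cI(\zeta)$, and
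\[
\cN_p(P_t\zeta)\le\cN_p(\zeta)\qquad\text{for }1\le p\le\frac{d-1-\alpha}{d-3}.
\]
\end{lemma}

\begin{proof}
The operator $\widetilde P_t$ is convolution with a radial probability density, and $\cI(\zeta)$ is a fixed multiple of $\|g\|_{L^1(\R^{d+2})}$. By \eqref{lift}, this proves all assertions except the last.

The volume elements of $\R^d$ and $\R^{d+2}$ are multiples of $r^k\,dr\,dz$ and $r^{k+2}\,dr\,dz$. Hence
\[
\cN_p(\zeta)^p=c\int_{\R^{d+2}}|g|^p\,|X'|^{-m}\,dX,\qquad m=2+p(d-3).
\]
With $n=d+1$, the upper bound on $p$ says exactly that $m\le n-\alpha$. By Jensen's inequality and Tonelli's theorem,
\[
\int|\widetilde P_tg|^p\,|X'|^{-m}\,dX\le\int|g|^p\,\widetilde P_t\big(|X'|^{-m}\big)\,dX .
\]
So it suffices to check that $\widetilde P_t(|X'|^{-m})\le|X'|^{-m}$. This is the classical superharmonicity of Riesz kernels \cite{Lan}, and we recall its proof.

On functions independent of $z$, $\widetilde P_t$ acts by convolution with the kernel $q_t$ of $e^{-t\Lambda^\alpha}$ on $\R^n$. Since $n>\alpha$, we have $|X'|^{\alpha-n}=c\int_0^\infty q_\tau(X')\,d\tau$ for some $c>0$. Therefore
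\[
q_t*|X'|^{\alpha-n}=c\int_t^\infty q_\tau\,d\tau\le|X'|^{\alpha-n}.
\]
For $0<m<n-\alpha$, the claim follows from this and Jensen's inequality for the concave power $m/(n-\alpha)$.
\end{proof}

The last lemma expresses that the heat flow is effectively two-dimensional on axisymmetric functions.

\begin{lemma}\label{l:heat}
Let $F\ge0$ be invariant under rotations of $x'$. If $r=r(x)>0$ and $\tau>0$, then
\[
e^{\tau\Delta}F(x)\le C\,r^{-k}\tau^{-1}\|F\|_{L^1},\qquad
e^{\tau\Delta}F(x)\le C\,r^{-k/2}\tau^{-1/2}\|F\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The orbit $\Sigma$ of $x$ is a $k$-dimensional sphere of radius $r$. Its surface measure gives mass at most $C\lambda^k$ to any ball of radius $\lambda$. Hence, for every $y$,
\[
\frac1{|\Sigma|}\int_\Sigma(4\pi\tau)^{-d/2}e^{-|\tilde x-y|^2/4\tau}\,dS(\tilde x)\le C\,r^{-k}\tau^{(k-d)/2}=C\,r^{-k}\tau^{-1}.
\]
Since $e^{\tau\Delta}F$ is constant on $\Sigma$, averaging over $\Sigma$ proves the first bound. The second follows from the first and $(e^{\tau\Delta}F)^2\le e^{\tau\Delta}(F^2)$.
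\end{proof}

\end{document}
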